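# Totally positive matrices and Grassmannian polylogarithm identities of every weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bytsko and Volkov proved a family of $S_3$-symmetric dilogarithm identities for the minors of a totally positive triangular matrix. We show that their theorem is the case $p=2$, $m=3$ of a symmetric system of identities for $m$ flags and the Grassmannian polylogarithm of any weight $p$. The system holds for positive flags and, with no positivity assumption, for complex flags. We also prove a converse in every weight: the linear relations among the terms built from the right flag minors of a matrix are exactly the $(2p-1)$-cycles of the $n$-cube.

## 1. Introduction

### 1.1. Known results

Let $N_n^+$ be the set of real upper unitriangular $n\times n$ matrices whose minors are positive unless they vanish identically. For $K\subset[n]=\{1,\dots,n\}$, let $\Delta_K$ be the minor on the rows $K$ and the last $|K|$ columns. Let $\Delta^K$ be the minor on the columns $K$ and the first $|K|$ rows.

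For $A\subset[n]$, let $S^0(A)$ be the set of $i\notin A$ that have an odd number of elements of $A$ below them. Define $S^1(A)$ likewise with an even number. For $A=\{a<b<c\}$ and $R$ disjoint from $A$, put
$$Y_{R;A}=\frac{\Delta_{Ra}\Delta_{Rbc}}{\Delta_{Rab}\Delta_{Rc}},\qquad Y^{R;A}=\frac{\Delta^{Rab}\Delta^{Rc}}{\Delta^{Ra}\Delta^{Rbc}},$$
where juxtaposition means union. Let $L$ be the Rogers dilogarithm and $l(x)=\frac6{\pi^2}L(\frac{x}{1+x})$. Bytsko and Volkov [BV] proved that, on $N_n^+$,
$$\sum_{|A|=3} l(Y_{S^0(A);A})=\sum_{|A|=3} l(Y_{S^1(A);A})=\sum_{|A|=3} l(Y^{S^0(A);A})=\sum_{|A|=3} l(Y^{S^1(A);A}).\tag{1}$$
Their involutions $M\mapsto M'$ and $M\mapsto M''$ exchange, respectively, the first two and the last two families of arguments, up to $Y\mapsto1/Y$ [BV, Lemma 5]. Since $l(x)+l(1/x)=1$, identity (1) is equivalent to their main result, Theorem 1 of [BV].

In weight 2 there are general sources of such identities. Nakanishi [N] attaches one to every period of a cluster pattern, and Goncharov and Shen [GS] show that duality of flags is a cluster transformation. The dilogarithmic 3-form of the discrete KP equation is closed [LNQ, BPS]. Falbel and Wang [FW] compute the effect of duality on the volume of four flags in $\mathbb C^3$.

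In weight $p$, Goncharov [G2] constructed the Grassmannian $p$-logarithm and proved its two $(2p+1)$-term equations; see [PW] for degenerate configurations. Summing it over subquotients gives a cocycle on $2p$-tuples of flags ([G1], and [BBI] for non-generic flags in weight 2). Rojas [R] recently identified this function with the integral of an invariant form over a simplex. Brown [Br] had studied such integrals for graphs.

I know of no earlier extension of (1) beyond weight 2, and of no classification of identities of this type.

### 1.2. The function

Fix $p\ge2$ and put $q=2p-1$. Let $V=(v_1,\dots,v_N)$ and $W=(w_1,\dots,w_N)$ be families of vectors spanning two complex spaces of the same dimension $k$, called the *rank*. We call $w_i$ the *partner* of $v_i$.

The pair $(V,W)$ is *admissible* if, in suitable bases, corresponding maximal minors of $V$ and $W$ either both vanish or have a product with positive real part. By Cauchy–Binet, $g(t)=\sum t_iv_iw_i^T$ is then invertible for $t\in\mathbb R_{>0}^N$. Put $\omega=\operatorname{tr}\big((g^{-1}dg)^q\big)$. For $N=2p$ define
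$$\phi(V,W)=-\frac1{2q}\int_{\mathbb R^{2p}_{>0}/\mathbb R_{>0}}\omega ,$$
with the orientation $dt_2\wedge\dots\wedge dt_{2p}$ in the chart $t_1=1$. Convergence is proved in §2.

For $W=\overline V$ and $k=p$, this is a nonzero constant multiple of Goncharov's Grassmannian $p$-logarithm [R]. In weight 3 that function is a combination of classical trilogarithms and products of logarithms [GZ]. No expression by classical polylogarithms is claimed for $p\ge4$. We let $W$ be independent of $V$ because Goncharov's function vanishes on real configurations in even weight.

Let $x_1,\dots,x_{2p}$ be vectors of an admissible pair, and let $U$ be the span of some of its other vectors. We write $\phi(x_1,\dots,x_{2p}\mid U)$ for the value of $\phi$ on the images of the $x_i$ in $(U+\langle x_1,\dots,x_{2p}\rangle)/U$, paired with the corresponding images of their partners.

### 1.3. Identities for $m$ flags in weight $p$

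Let $F_1,\dots,F_m$ be complete flags in an $n$-dimensional space, with $\dim F_i^a=a$. Let $\Gamma$ be a simple graph on $[m]$ such that adjacent flags are transverse. For each vertex $i$, each edge $ij$ and each $a\in[n]$, choose
$$v^i_a\in F_i^a\setminus F_i^{a-1},\qquad 0\ne v^{ij}_a=v^{ji}_{n+1-a}\in F_i^a\cap F_j^{n+1-a}.$$
We work in either of two settings.

* **Complex.** The flags are arbitrary complex flags, transverse along the edges of $\Gamma$. The partner of a vector is its complex conjugate.
* **Positive.** Here $m\ge3$, the graph $\Gamma$ is the cycle $1,2,\dots,m$, and
$$F_1^a=\langle e_1,\dots,e_a\rangle,\quad F_2^a=\langle e_{n+1-a},\dots,e_n\rangle,\quad F_{k+2}=M_1\cdots M_kF_2,$$
with $M_1,\dots,M_{m-2}\in N_n^+$. The $v_a^{ij}$ are real continuous functions of $(M_k)$, and $v_a^i=v_a^{ij}$ for a fixed neighbour $j$ of $i$. The partner of a vector is its value at a second, independent tuple $(\tilde M_k)$.

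Both give admissible pairs. This is clear in the complex setting, and is Lemma 3 in the positive one.

Introduce variables $\alpha_{ij}=-\alpha_{ji}$ for the edges, and put $\mu_i=\sum_j\alpha_{ij}$. We use two kinds of *pieces*.

* A *vertex piece* $(i;a)$ consists of the vector $v^i_a$ and the subspace $F_i^{a-1}$.
* An *edge piece* $(ij;[a,b])$, with $a<b$, consists of the ordered pair of vectors $v_a^{ij},v_b^{ij}$, the subspace $\langle v_c^{ij}:a<c<b\rangle$, and the weight $\alpha_{ij}$. Each edge is used with one fixed orientation.

For a sequence $I=(i_1,\dots,i_{2h})$ of distinct vertices, define
$$Q_I=\sum\Big(\prod\text{weights}\Big)\,\phi\Big(\text{vectors of the pieces}\ \Big|\ \text{sum of their subspaces}\Big).$$
The sum is over all choices of one vertex piece at each vertex of $I$ and of a set of $p-h$ edge pieces. Pieces on the same edge must have disjoint intervals. The vertex vectors are listed first, in the order of $I$. Put $Q_I=0$ if $I$ has a repeated entry or if $h>p$.

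Thus $Q_I$ is a homogeneous polynomial of degree $p-h$ in the $\alpha_{ij}$. Since $\phi$ is alternating, $Q_I$ is alternating in $I$, and it does not depend on the order of the edge pieces or on the edge orientations. Permuting the flags therefore just permutes the indices.

**Theorem A.** *In both settings, for every $p\ge2$ and every sequence $I=(i_1,\dots,i_{2h+1})$ of distinct vertices,*
$$\sum_{k=1}^{2h+1}(-1)^{k-1}Q_{i_1\dots\widehat{i_k}\dots i_{2h+1}}=\sum_{j=1}^m\mu_j\,Q_{j\,i_1\dots i_{2h+1}}.\tag{2}$$

The case $h=p$ involves no edges and is the cocycle relation mentioned in §1.1. The new identities are those with $h<p$.

**Corollary A.** *Let $m=3$ and let $\Gamma$ be the triangle. In every weight,*
$$Q_{12}+Q_{23}+Q_{31}=0,\qquad \alpha_{12}Q_{12}+\alpha_{23}Q_{23}+\alpha_{31}Q_{31}=Q_\emptyset\equiv0\pmod{\alpha_{12}\alpha_{23}\alpha_{31}}.\tag{3}$$
*For $p=2,3$ we have $Q_\emptyset=0$ and*
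$$(Q_{23},Q_{31},Q_{12})=\Lambda\cdot(\mu_1,\mu_2,\mu_3),\tag{4}$$
*where $\Lambda$ is an $S_3$-alternating polynomial of degree $p-2$. For $p=2$, the positive case of (4) implies the Bytsko–Volkov theorem (1).*

For example, in weight 3 the equation $Q_\emptyset=0$ is the $S_3$-symmetric identity
$$\sum_{a<a',\ b<b',\ c<c'}\phi\big(v^{12}_a,v^{12}_{a'},v^{23}_b,v^{23}_{b'},v^{31}_c,v^{31}_{c'}\ \big|\ \langle v^{12}_{(a,a')},v^{23}_{(b,b')},v^{31}_{(c,c')}\rangle\big)=0 ,$$
where $(a,a')$ denotes the open interval of integers.

### 1.4. All identities for right flag minors

For disjoint $S,A\subset[n]$, let $(S;A)$ be the face of $[0,1]^n$ on which the coordinates in $A$ are free, those in $S$ equal $1$, and the others equal $0$. For $A=\{a_1<a_2<\cdots\}$ its boundary is
$$\partial(S;A)=\sum_j(-1)^{j-1}\big[(S\cup a_j;A\setminus a_j)-(S;A\setminus a_j)\big].$$

Let $|A|=q$, $R=[n]\setminus(S\cup A)$ and $k=|R|+p$. For a matrix $M$ with columns $f_1,\dots,f_n$, put
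$$\psi(S;A)=\phi\big(e_{a_1},\dots,e_{a_q},f_{n-k+1}\ \big|\ \langle e_S,f_{n-k+2},\dots,f_n\rangle\big).$$
Each $e_i$ is its own partner, and the partners of the $f_j$ are the columns of a second matrix $\tilde M$. Up to fixed signs, the maximal minors of this configuration are the $\Delta_{R\cup J}$ with $J\subset A$ and $|J|\in\{p-1,p\}$. Extend $\psi$ linearly to $q$-chains.

**Theorem B.** *For a real $q$-chain $c=\sum c_{S,A}(S;A)$, the following are equivalent.*

1. *$\partial c=0$.*
2. *$\psi(c)=0$ for all $M,\tilde M\in N_n^+$.*
3. *$\psi(c)$ is constant on $N_n^+\times N_n^+$.*
4. *$\psi(c)$ is constant on the pairs $(M,\overline M)$ of complex matrices with all $\Delta_K(M)\ne0$.*

*For $p=2$ they are also equivalent to:*

5. *$\sum c_{S,A}\,l(Y_{R;A})$ is constant on $N_n^+$.*

*When these conditions hold, all the constants are zero.*

The main content is the necessity of condition 1. In weight 2 its sufficiency is a form of the known closure relation [LNQ, BPS].

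Put $C_r^\varepsilon=\sum_{|A|=r}(S^\varepsilon(A);A)$ for $\varepsilon=0,1$. The first equality in (1) corresponds to the single cycle $C_3^1-C_3^0$.

**Corollary B.** *Let $n\ge q$. Every chain $c$ with $\psi(c)=\psi(C_q^1)$ has at least $\binom nq$ terms. Each of the $2^{\Theta(n^q)}$ cubillages of the cyclic zonotope $Z(n,q)$ is such a chain with exactly $\binom nq$ terms. For $p=2$ the same holds for the Rogers dilogarithm sums.*

## 2. Properties of $\phi$

This section adapts Brown's compactification argument for graphs [Br] to admissible pairs.

For a $k\times k$ matrix $\theta$ of 1-forms, $\operatorname{tr}\theta^{2j}=0$ for $j\ge1$. Also $\theta^{2k}=0$, by the Amitsur–Levitzki theorem. For a scalar 1-form $\eta$ and a constant matrix $E$, cyclicity of the trace gives
$$\operatorname{tr}(\eta E+\theta)^q=\operatorname{tr}\theta^q+q\,\eta\wedge\operatorname{tr}(E\theta^{q-1}).\tag{5}$$
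Taking $E=1$ shows that $\omega$ descends to the open simplex $\Sigma=\mathbb R_{>0}^N/\mathbb R_{>0}$. It is closed and independent of the bases. With $\gamma_{ij}=w_i^Tg^{-1}v_j$,
$$\omega=\sum_{i_1,\dots,i_q\ \text{distinct}}\gamma_{i_1i_2}\gamma_{i_2i_3}\cdots\gamma_{i_qi_1}\,dt_{i_1}\wedge\dots\wedge dt_{i_q}.\tag{6}$$

Let $\overline\Sigma$ be the permutohedral compactification of $\Sigma$. It is a compact manifold with corners. Each ordering of the indices gives a chart $[0,\infty)^{N-1}$ with coordinates $u_j=t_{j+1}/t_j$. Its facets correspond to nonempty proper subsets $X\subset[N]$, the indices whose variables dominate the others. The facet of $X$ is $\overline\Sigma_X\times\overline\Sigma_{[N]\setminus X}$.

**Lemma 1.** *The form $\omega$ extends smoothly to $\overline\Sigma$. Its restriction to the facet of $X$ is $\omega_X+\omega_{/X}$. Here $\omega_X$ is the form of the vectors indexed by $X$, and $\omega_{/X}$ is the form of the remaining vectors modulo the span of those.*

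*Proof.* Work in the chart of the order $1,\dots,N$, with $t_1=1$. The matrices $V$ and $W$ have the same nonzero maximal minors. Their reduced row echelon forms therefore have the same pivots $B=\{b_1<\dots<b_k\}$. Use these forms, and write $g=Dh$ with $D=\operatorname{diag}(t_{b_a})$. Then
$$h_{ac}=\sum_{i\ge\max(b_a,b_c)}\frac{t_i}{t_{b_a}}V_{ai}W_{ci}$$
is a polynomial in the $u_j$.

Up to a nonzero constant, $\det h=\sum_I\det V_I\det W_I\;t^I/t^B$, with the minors taken in the admissible bases. Each $t^I/t^B$ that occurs is a monomial in the $u_j$, and the term $I=B$ is constant. Taking real parts shows that $\det h$ has no zero on the chart.

We have $\omega=\operatorname{tr}\theta^q$, where
$$\theta=\sum_jE_j\frac{du_j}{u_j}+dh\,h^{-1}$$
and $E_j$ is the diagonal projector onto $\{a:b_a>j\}$. So $\omega$ has at most logarithmic poles.

Write $\theta=E_j\,du_j/u_j+\theta'$. On $u_j=0$ the matrix $h$ is block triangular. Its diagonal blocks are the matrices $h$ of the first $j$ vectors and of the quotient by them. The restriction of $\theta'$ is block triangular as well. By (5), the residue of $\omega$ is $q$ times the trace of the $(q-1)$-st power of one diagonal block. It vanishes because $q-1$ is even.

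Hence $\omega$ has no poles: its coefficients are polynomials divided by $(\det h)^q$. The last term of (5) contains $du_j$, so the restriction of $\omega$ to the facet is $\operatorname{tr}\theta'^q=\omega_X+\omega_{/X}$. ∎

For an admissible pair indexed by $[N]$, define a $2p$-cochain on $[0,1]^N$ by $\phi(S;A)=\phi(v_A\mid\langle v_S\rangle)$.

**Proposition 2.**

(a) *The function $\phi$ is well defined and alternating. It is unchanged under $(v_i,w_i)\mapsto(\lambda v_i,\tilde\lambda w_i)$ when $\lambda\tilde\lambda>0$. It is holomorphic on admissible pairs whose maximal minors are all nonzero.*

(b) *It vanishes if the rank is not $p$, or if two of the vectors are linearly dependent, or if all but at most two of the vectors lie in a proper subspace of their total span.*

(c) *$\phi(\partial b)=0$ for every $(2p+1)$-chain $b$.*

*Proof.* (a) Convergence and holomorphy follow from Lemma 1 and its proof. The other claims follow by permuting and rescaling the $t_i$.

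(b) If $k<p$, then $\omega=0$ by Amitsur–Levitzki. If two vectors are dependent, so are their partners, and $g$ depends on at most $q$ linear forms in $t$. Then $\omega$ is the pullback of a holomorphic $q$-form on an open subset of $\mathbb P^{q-1}$, so it vanishes.

The other two cases are dual to these. Let the rows of $V^\perp$ and $W^\perp$ be bases of $\ker V$ and $\ker W$. The pair $(W^\perp,V^\perp)$ is admissible, by the formula for complementary minors.

Put $T=\operatorname{diag}(t_i)$. The matrix $P=(t_i\gamma_{ij})=TW^Tg^{-1}V$ is the projection onto the image of $TW^T$ along $\ker V$. Let $P^\vee$ be the same matrix for $(W^\perp,V^\perp)$ at the point $t^{-1}$. Comparing images and kernels gives $TP^\vee T^{-1}=1-P$. Formula (6) uses only off-diagonal entries, so $t\mapsto t^{-1}$ identifies the two forms $\omega$.

Duality replaces $k$ by $2p-k$. Moreover, if all but two columns of $V$ lie in a hyperplane, those two columns of $V^\perp$ are dependent. This proves (b).

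(c) The subquotient pair on a face $(S;A)$ is admissible, since in suitable bases its maximal minors are maximal minors of $(V,W)$. So we may assume that $N=2p+1$ and that $b$ is the whole cube.

Apply Stokes' theorem to $\omega$ on $\overline\Sigma$. If $1<|X|<2p$, both factors of the facet of $X$ have dimension less than $q$, so this facet contributes zero by Lemma 1. The facet $X=[N]\setminus i$ has sign $(-1)^{i-1}$ and gives the configuration with $v_i$ deleted. The facet $X=\{i\}$ is the opposite end of the $t_i$-direction. It has the opposite sign and gives the configuration modulo $v_i$. The resulting equation is $\phi(\partial b)=0$. ∎

**Weight 2.** Write $[ij]=\det(v_i,v_j)$ and $z=\frac{[14][23]}{[13][24]}$. Let $\tilde z$ be the same ratio for $W$. Suppose that the pair is real and $z,\tilde z\in(0,1)$. By (a) we may take
$$V=\big((1,0),(0,1),(z,1),(1,1)\big),$$
and similarly for $W$. In the chart $t_1=1$, a direct computation gives $\omega=-3(z-\tilde z)\,dt_2\,dt_3\,dt_4/(\det g)^2$. Hence
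$$\phi=\frac{z-\tilde z}2\int_{\mathbb R_{>0}^3}\frac{dt_2\,dt_3\,dt_4}{\big(t_2+t_3+t_4+t_2t_4+z\tilde z\,t_2t_3+(1-z)(1-\tilde z)\,t_3t_4\big)^2}.$$
This is the classical one-loop integral [UD]. Its evaluation gives $\phi=\mathrm{Li}_2(z)-\mathrm{Li}_2(\tilde z)+\frac12\log(z\tilde z)\log\frac{1-z}{1-\tilde z}$, that is,
$$\phi=L(z)-L(\tilde z)+\tfrac12\big(\log\tilde z\,\log(1-z)-\log z\,\log(1-\tilde z)\big).\tag{7}$$

## 3. Proof of Theorem A

**Lemma 3.** *The positive setting gives an admissible pair.*

*Proof.* Put $J_k(x)=1+xE_{k,k+1}$, where $E_{k,k+1}$ is a matrix unit. Products of the $J_k(x)$ along any reduced word of the longest permutation parametrize $N_n^+$ by positive parameters [BFZ]. So we can write $M=H_1\cdots H_{n-1}$, where $H_d=J_{n-1}J_{n-2}\cdots J_d$ has positive parameters.

For $0\le d<n$, let $y_d$ be the last column of $H_1\cdots H_d$. Each $H_d$ is bidiagonal, so $y_d\in F_2^{d+1}$. The factors $H_{d+1},\dots,H_{n-1}$ preserve $F_2^{n-d}$, so $y_d\in MF_2^{n-d}$. Thus the $y_d$ are edge vectors for the transverse flags $F_2$ and $MF_2$.

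The matrix $(M\mid y_{n-1},\dots,y_0)$ is obtained from the identity matrix by steps of two kinds. One duplicates the $n$-th column in place. The other multiplies the first $n$ columns on the right by some $J_k(x)$. Perform these steps for $M_1$, then for $M_2$, and so on. The columns of the resulting matrix $B$ are edge vectors for all edges except $12$, whose vectors are the $e_a$.

Each step multiplies by a matrix whose minors are polynomials in the parameters with nonnegative coefficients. By Cauchy–Binet, the minors of $B$ have the same property. So each maximal minor of $(1\mid B)$ is identically zero or has a constant strict sign. This gives admissibility. Any other continuous choice of edge vectors differs by factors of constant sign, since the parameter space is connected. ∎

In both settings, $v_a^{ij}\equiv\lambda v_a^i$ modulo $F_i^{a-1}$, and the corresponding factor $\tilde\lambda$ for the partners satisfies $\lambda\tilde\lambda>0$. In the positive setting this again follows from connectedness. By Proposition 2(a), these two vectors are interchangeable in $\phi$ once we have divided by $F_i^{a-1}$.

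The chains $C_r^\varepsilon$ are the two extreme cubillages of a cyclic zonotope. The next formula is the one behind Steenrod's cup-$i$ products [LW].

**Lemma 4.** *With $C^\varepsilon_{r}=0$ for $r<0$, we have $\partial C_r^\varepsilon=C_{r-1}^1-C_{r-1}^0$.*

*Proof.* The case $n=0$ is trivial. Splitting off the first coordinate gives
$$C_r^\varepsilon(n)=\{\varepsilon\}\times C_r^\varepsilon(n-1)+[0,1]\times C_{r-1}^{1-\varepsilon}(n-1).$$
By induction, its boundary for either value of $\varepsilon$ is
$$\{1\}\times C^1_{r-1}-\{0\}\times C^0_{r-1}+[0,1]\times(C^0_{r-2}-C^1_{r-2}).$$
This equals $C^1_{r-1}(n)-C^0_{r-1}(n)$. ∎

**Proof of Theorem A.** Form one admissible pair from all the vectors, with a block of $n$ vectors for each vertex and each oriented edge. Put the blocks of $I$ first, in order. Fix integers $k_e\ge0$ with $\sum_e k_e=p-h$, and put $\alpha^{\mathbf k}=\prod_e\alpha_e^{k_e}$. Consider the $(2p+1)$-chain
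$$b=\prod_{i\in I}C_1^1\times\prod_{i\notin I}C_0^0\times\prod_eC^0_{2k_e}.$$
The faces of $C_1^1$ are the vertex pieces. The faces of $C^0_{2k}$ are the sets of $k$ disjoint edge pieces. The point $C_0^0$ contributes no vector and no subspace. We expand $\phi(\partial b)=0$ using Lemma 4.

*Vertex factors.* The boundary of the factor at $i_k$ is $C_0^1-C_0^0$, with sign $(-1)^{k-1}$. The term $C_0^1$ divides by the whole space and contributes zero. So the vertex factors contribute minus the coefficient of $\alpha^{\mathbf k}$ on the left of (2).

*Edge factors.* Let $e=ij$ have $k=k_e\ge1$. The boundary of its factor is $C^1_{2k-1}-C^0_{2k-1}$, with sign $(-1)^{|I|}=-1$.

A face of $C^1_{2k-1}$ is given by $a_0<a_1<\dots<a_{2k-2}$. It divides by $F_i^{a_0-1}$ and by the vectors inside the intervals $(a_1,a_2),(a_3,a_4),\dots$. It therefore acts as the vertex piece $(i;a_0)$ together with $k-1$ edge pieces lying to the right of $a_0$.

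Suppose that $i\notin I$. The condition $a_0<a_1$ may be dropped from the sum. Indeed, if $a_1\le a_0$, then $v^{ij}_{a_1}$ and $v^i_{a_0}$ are dependent modulo $F_i^{a_0-1}$, so the added term vanishes. Moving the new vertex vector to just after those of $I$ is an even permutation. Thus these faces sum to the coefficient of $\alpha^{\mathbf k}$ in $\alpha_{ij}Q_{Ii}$.

Suppose instead that $i\in I$. Each term then has two vertex pieces $(i;a)$ and $(i;a_0)$. Their vectors are dependent modulo $F_i^{\max(a,a_0)-1}$, so the term vanishes. This agrees with $Q_{Ii}=0$.

Reading the edge from its other end, the faces of $C^0_{2k-1}$ sum in the same way to the coefficient of $\alpha^{\mathbf k}$ in $\alpha_{ij}Q_{Ij}$. Here too the new vertex vector passes an even number of edge vectors.

Since $|I|$ is odd, $Q_{Ii}=-Q_{iI}$. The edge factors together contribute the coefficient of $\alpha^{\mathbf k}$ in
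$$\sum_{e=ij}\alpha_{ij}(Q_{iI}-Q_{jI})=\sum_j\mu_jQ_{jI}.$$
This proves (2). ∎

## 4. Three flags: proof of Corollary A

Taking $I=(1,2,3)$ in (2) gives the first equation of (3). Taking $I=(1)$ gives
$$Q_\emptyset=\mu_3Q_{31}-\mu_2Q_{12}.\tag{8}$$
By the first equation, this equals $\alpha_{12}Q_{12}+\alpha_{23}Q_{23}+\alpha_{31}Q_{31}$.

Consider a term of $Q_\emptyset$ that uses at most two edges. Orient them away from a common vertex $i$, and let $a$ be the largest endpoint of an interval. One or two vectors of the term have index $a$, and these lie outside $F_i^{a-1}$. All its other vectors and subspaces lie in $F_i^{a-1}$. The term vanishes by Proposition 2(b). This proves the divisibility in (3).

For $p=2$, the polynomial $Q_\emptyset$ has degree 2, so it vanishes. For $p=3$ it is a scalar multiple of $\alpha_{12}\alpha_{23}\alpha_{31}$. By (3) it vanishes at $\alpha_{12}=\alpha_{23}=\alpha_{31}=1$, so again $Q_\emptyset=0$.

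Since $\mu_2$ and $\mu_3$ are coprime and $\mu_1+\mu_2+\mu_3=0$, equation (8) now gives (4). The polynomial $\Lambda$ is alternating because $Q_{ij}=-Q_{ji}$.

**Recovering (1).** Let $p=2$ and take the positive setting, with $M_1=M$, $v_a^{12}=e_a$ and $v_a^{13}=f_a$. By (4), each of the four coefficients below equals $\Lambda$. Each is a sum over $A=\{a<b<c\}$ and one further index $d$. The vectors have been reordered by even permutations.

| Coefficient | Vectors | Subspace spanned by | Argument $Y$ |
|---|---|---|---|
| $\alpha_{12}$ in $Q_{13}$ | $e_a,e_b,e_c,f_d$ | $e_{S^1(A)},\ f_{(d,n]}$ | $Y_{S^0(A);A}$ |
| $\alpha_{12}$ in $Q_{23}$ | $e_a,e_b,e_c,f_d$ | $e_{S^0(A)},\ f_{(d,n]}$ | $Y_{S^1(A);A}$ |
| $\alpha_{13}$ in $Q_{23}$ | $e_d,f_a,f_b,f_c$ | $f_{S^0(A)},\ e_{(d,n]}$ | $Y^{S^0(A);A}$ |
| $\alpha_{13}$ in $Q_{21}$ | $e_d,f_a,f_b,f_c$ | $f_{S^1(A)},\ e_{(d,n]}$ | $Y^{S^1(A);A}$ |

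All $\Delta_K$ and $\Delta^K$ are nonzero, so for each $A$ exactly one $d$ gives rank 2. In the first two rows, with $Y=Y_{R;A}$, the cross-ratio of that term satisfies
$$|z|=\frac{\Delta_{Ra}\Delta_{Rbc}}{\Delta_{Rb}\Delta_{Rac}},\qquad|1-z|=\frac{\Delta_{Rab}\Delta_{Rc}}{\Delta_{Rb}\Delta_{Rac}}.$$
These add up to 1 by the Plücker relation, so $z=Y/(1+Y)$. In the last two rows the minors are upper minors and the two numerators are exchanged. Again $z=Y/(1+Y)$.

It remains to remove the second matrix. Take $\tilde M_{ij}=\epsilon^{(j-i)^2}$ for $j\ge i$. By the rearrangement inequality, its minor on rows $i_1<i_2<\cdots$ and columns $j_1<j_2<\cdots$, with all $i_s\le j_s$, is
$$\epsilon^{\sum_s(j_s-i_s)^2}(1+O(\epsilon)).$$
Thus $\tilde M\in N_n^+$ for small $\epsilon>0$.

Ignore the terms of the exponent that are additive in $K$ or depend only on $|K|$; they cancel in every $Y$. The exponent of $\Delta_K$ is then $2\sum_{\{i,j\}\subset K}\min(i,j)$, and that of $\Delta^K$ is $-2\sum_{\{i,j\}\subset K}\max(i,j)$. Hence, for every $R$,
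$$Y_{R;A}(\tilde M)\sim\epsilon^{2(b-a)},\qquad Y^{R;A}(\tilde M)\sim\epsilon^{2(c-b)}.$$
By (7), each term has the form
$$\phi=L(z)+\kappa\log\epsilon+o(1),\tag{9}$$
with $\kappa$ independent of $\epsilon$. Comparing constant terms in the four sums gives (1). ∎

## 5. The logarithmic singularity of $\phi$

For a $p\times p$ matrix $y$ with positive entries, put
$$\mathcal A(y)=\det y\iint\frac{dr\,ds}{(r^Ty\,s)^p},$$
where $r$ and $s$ range over the standard $(p-1)$-simplex. This function is real-analytic and homogeneous of degree 0. It is invariant under transposition and alternating in the rows and in the columns.

**Lemma 5.** *Let $V_\epsilon$, $\epsilon\ge0$, be a smooth family of real $p\times2p$ matrices, and let $W$ be real. Suppose that the products $\pi_I(\epsilon)=\det(V_\epsilon)_I\det W_I$ of maximal minors are positive for $\epsilon>0$. Suppose also that $\pi_K$ has a simple zero at $\epsilon=0$ and that $\pi_I(0)>0$ for $I\ne K$. Put $y_{ij}=\pi_{K-i+j}(0)$ for $i\in K$, $j\notin K$. Then*
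$$\lim_{\epsilon\to0}\frac{\phi(V_\epsilon,W)}{\log\epsilon}=\pm\frac{(p-1)!}2\,\mathcal A(y),$$
*with a sign depending only on the position of $K$ in $[2p]$.*

*Proof.* Parametrize $\Sigma$ by $t_i=1/r_i$ for $i\in K$ and $t_j=us_j$ for $j\notin K$. Here $r$ and $s$ lie in open standard simplices and $u>0$.

*The region $u\ge1$.* Order the variables decreasingly. If the first $p$ indices form $K$, swap the $p$-th and the $(p+1)$-st. We have $\min_Kt_i\le p$ and $\max_{K^c}t_j\ge1/p$. So in the chart of the resulting order, all coordinates lie in $[0,p^2]$.

The pivot set $B$ of this chart differs from $K$. Hence the reduced matrices in the proof of Lemma 1 stay bounded as $\epsilon\to0$. Also $\det h\ge1$. The form $\omega$ is therefore uniformly bounded on these finitely many boxes, and this region contributes $O(1)$.

*The region $u\le1$.* We have
$$Z:=\det g/t^K=\epsilon a+ub,$$
where $a$ and $b$ are continuous and strictly positive on the closed domain of $(\epsilon,u,r,s)$. At $\epsilon=u=0$ we have $b=r^Tys$. For $i\ne j$, Cauchy–Binet gives
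$$Z\gamma_{ij}=\sum_{|B|=p-1,\ i,j\notin B}\det(v_B,v_j)\det(w_B,w_i)\;u^{|B\setminus K|}\,s^{B\setminus K}\,r^{K\setminus B}.$$

Put $(\rho_i,\kappa_i)=(r_i,1)$ for $i\in K$ and $(\rho_i,\kappa_i)=(1,u)$ for $i\notin K$. In (6) we may replace $\gamma_{ij}$ by $\hat\gamma_{ij}=\gamma_{ij}\kappa_j/(\rho_i\rho_j)$, provided we replace $dt_i$ by $\rho_i^2dt_i/\kappa_i$. The latter form is $-dr_i$ or $ds_i+s_i\,du/u$.

Every term of the displayed sum is divisible by $\rho_i\rho_j$. A term of $Z\hat\gamma_{ij}$ has a factor $u$ unless $j\in K$ and $B=K-j$. In that case it has the factor $\det(V_\epsilon)_K=O(\epsilon)$. Therefore
$$\hat\gamma_{ij}=\frac{\epsilon a_{ij}+ub_{ij}}{\epsilon a+ub},$$
with $a_{ij}$ and $b_{ij}$ continuous on the closed domain, and $a_{ij}=0$ for $j\notin K$.

Since $q>p$, every term of (6) has an index outside $K$. So $\omega=f\,\frac{du}u\,dr\,ds$ with $|f|\le Cu/(\epsilon+u)$. Moreover, $f$ tends uniformly to a function $f_0(r,s)$ as $u\to0$ and $\epsilon/u\to0$. It follows that
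$$\int_\Sigma\omega=\pm\Big(\iint f_0\,dr\,ds+o(1)\Big)\log\frac1\epsilon .$$
The form $f_0\,dr\,ds$ is the residue at $u=0$ of $\omega$ for $\epsilon=0$.

*The residue.* Choose a basis in which the last row of $V_0$ vanishes on $K$. Write $g=\operatorname{diag}(1,\dots,1,u)\,h$. At $u=0$, the first $p-1$ rows of $h$ depend only on $r$, and the last row depends only on $s$. There $\det h$ is a constant multiple of $t^K\,r^Tys$.

By (5), the residue is $q\,(\theta^{2p-2})_{pp}$, where
$$\theta=dh\,h^{-1}\big|_{u=0}=\begin{pmatrix}\xi&\beta\\ \chi&\delta\end{pmatrix}$$
and $\delta$ is a scalar. The blocks $\xi,\beta$ involve only $dr$, and $\chi,\delta$ involve only $ds$.

The entry $(\theta^{2p-2})_{pp}$ is the sum of all ordered products of the scalar forms $\delta$ and $\chi\xi^j\beta$ of total degree $2p-2$. A nonzero product must have degree $p-1$ in each of $dr$ and $ds$. So it contains as many $\delta$'s as $\xi$'s, and it contains at most one $\delta$. The products with one $\delta$ and one $\chi\xi\beta$ cancel in pairs when these two odd factors are exchanged. Only $(\chi\beta)^{p-1}$ remains.

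Now $\delta=d_s\log\det h$, and $d\theta=\theta^2$ gives $\chi\beta=d\delta=d_rd_s\log(r^Tys)$. The Schur complement formula shows that the mixed Hessian of $\log(r^Tys)$, in affine coordinates on the two simplices, has determinant $\det y/(r^Tys)^p$. So the residue is
$$\pm q\,(p-1)!\,\frac{\det y}{(r^Tys)^p}\,dr\,ds.$$
Multiplying by $-1/(2q)$ proves the lemma. ∎

## 6. Proofs of Theorem B and Corollary B

**1 ⇒ 2.** Use the admissible pair formed by the blocks $(e_i)$ and $(f_j)$. We have $\psi(c)=\phi(c\times C_1^0)$, because for each face of $c$ only the face of $C_1^0$ with vector $f_{n-k+1}$ gives rank $p$.

If $\partial c=0$, then $c=\partial b$, since the cube is contractible. We get
$$\partial(b\times C_1^0)=c\times C_1^0+b\times(C_0^1-C_0^0).$$
The faces in the last term have rank $0$ or $2p$. Proposition 2 gives $\psi(c)=0$. The implication 2 ⇒ 3 is trivial.

**3 ⇔ 4.** Let $\Omega$ be the open set of pairs $(G,\tilde G)$ of complex $n\times n$ matrices with $\operatorname{Re}\big(\Delta_K(G)\Delta_K(\tilde G)\big)>0$ for all $K$. The function $\psi(c)$ is holomorphic on $\Omega$.

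The pairs $(G,\overline G)$ in $\Omega$ form a connected set, so they lie in one component $\Omega_0$. Call a connected component $U$ of the set of real matrices with all $\Delta_K\ne0$ a *chamber*. The set $U\times U\subset\Omega$ is connected and contains pairs $(G,\overline G)$. Hence $U\times U\subset\Omega_0$ for every chamber.

The terms $\psi(S;A)$ are unchanged when either matrix is multiplied on the right by a real lower triangular matrix with positive diagonal. Such multiples of $N_n^+$ fill an open subset of a chamber. So each of conditions 3 and 4 says that $\psi(c)$ is constant on an open piece of a maximal totally real subspace inside $\Omega_0$. By the identity theorem, each is equivalent to constancy on all of $\Omega_0$.

**3 ⇒ 1.** Fix a $(q-1)$-face $\tau=(S';A')$. We show that its coefficient in $\partial c$ is zero. Split $A'=I'\sqcup J'$ into two sets of size $p-1$, and put $K=[n]\setminus(S'\cup J')$.

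*Step 1: approach the wall $\Delta_K=0$.* The right flag minors of a general matrix are pairwise non-proportional irreducible polynomials, of degree at most one in each entry. Solving $\Delta_K=0$ for one entry gives a real matrix $G_0$ at which $\Delta_K$ is the only one that vanishes. Varying that entry gives a family $G_\epsilon$ along which $\Delta_K$ has a simple zero. For small $\epsilon>0$ the family lies in one chamber $U$. For $\tilde G\in U$, the value $\psi(c)(G_\epsilon,\tilde G)$ is independent of $\epsilon$.

Introduce a symbol $\circ$ meaning that nothing is removed or nothing is added. Define the positive array
$$y_{ij}=\Delta_{K-i+j}(G_0)\,\Delta_{K-i+j}(\tilde G),\qquad i\in K\cup\{\circ\},\quad j\in K^c\cup\{\circ\},\quad(i,j)\ne(\circ,\circ).$$
The term of a face $\sigma=(S;A)$ involves $\Delta_K$ exactly when $R\subset K\subset R\cup A$ and $|A\cap K|\in\{p-1,p\}$. For such a face, form $I_\sigma$ and $J_\sigma$ from $A\cap K$ and $A\setminus K$ by adding $\circ$ to the one of size $p-1$. Up to transposition and reordering, $y_{I_\sigma,J_\sigma}$ is the matrix of Lemma 5 for this term.

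All other terms stay bounded as $\epsilon\to0$. Lemma 5 therefore gives
$$\sum_\sigma\pm c_\sigma\,\mathcal A(y_{I_\sigma,J_\sigma})=0,\tag{10}$$
with signs independent of $c$ and $\tilde G$.

*Step 2: equation (10) holds for every positive array.* We claim that the ratios $\Delta_{K-i+j}(\tilde G)/\Delta_K(\tilde G)$ are algebraically independent. Let $B$ be the block of $\tilde G$ on the rows $K$ and the last $|K|$ columns. Up to sign:

* the ratios with $j=\circ$ form the first row of $B^{-1}$;
* those with $i,j\ne\circ$ are the entries of the remaining rows of these columns, multiplied by $B^{-1}$;
* the ratio with $i=\circ$ is $\tilde G_{j,n-|K|}$ plus an expression in the rows $K$ and the last $|K|$ columns.

These three groups can be prescribed successively, which proves the claim.

So, as $\tilde G$ ranges over $U$, the arrays $y/|\Delta_K(\tilde G)|$ fill a set with nonempty interior. The function $\mathcal A$ is analytic and homogeneous of degree 0. Hence (10) holds for all positive arrays.

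*Step 3: isolate $\tau$.* Take $y_{ij}=1+x\zeta_{ij}$, where $\zeta$ is an identity matrix on $I'\times J'$ and zero elsewhere. The determinant of $y_{I_\sigma,J_\sigma}$ is $\pm x^{p-1}$ if $I_\sigma\supset I'$ and $J_\sigma\supset J'$. Otherwise it is zero, because the matrix has rank less than $p$. The two inclusions say exactly that $\tau$ is a facet of $\sigma$. Divide (10) by $x^{p-1}$ and let $x\to0$. We get
$$\ell_\tau(c):=\sum_{\sigma\supset\tau}\pm c_\sigma=0,$$
with signs independent of $c$.

*Step 4: identify the signs.* By 1 ⇒ 3, the linear form $\ell_\tau$ vanishes on all boundaries. Any two $q$-faces $\sigma,\sigma'$ containing $\tau$ span a $(q+1)$-face $\rho$, and they are the only facets of $\rho$ containing $\tau$. The equation $\ell_\tau(\partial\rho)=0$ determines their relative sign in $\ell_\tau$. Since $\partial\partial\rho=0$, they have the same relative sign in the coefficient of $\tau$ in $\partial c$. So that coefficient is $\pm\ell_\tau(c)=0$.

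**2 ⇔ 5 for $p=2$.** If condition 2 holds, the constant term of (9) gives $\sum c_{S,A}\,l(Y_{R;A})=0$.

Conversely, suppose that this sum is constant. As above, it is then constant on an open set of real matrices. Each $z_\sigma$ and each $1-z_\sigma$ is a Laurent monomial in the $\Delta_K$. Expanding, we can write
$$\sum_\sigma c_\sigma\big(\log z_\sigma\log(1-\tilde z_\sigma)-\log(1-z_\sigma)\log\tilde z_\sigma\big)=\sum_{K,K'\ne\emptyset}b_{KK'}\log\Delta_K\,\log\tilde\Delta_{K'}.$$
Since $2\,dL(z)=\log z\,d\log(1-z)-\log(1-z)\,d\log z$, constancy gives
$$\sum b_{KK'}\log\Delta_K\;d\log\Delta_{K'}=0.$$
The logarithms of non-proportional irreducible polynomials are linearly independent over the rational functions, as their monodromy shows. Their differentials are linearly independent over $\mathbb C$. So all $b_{KK'}$ vanish, and (7) gives $\psi(c)=0$. ∎

**Proof of Corollary B.** By Theorem B, $\psi(c)=\psi(C_q^1)$ holds exactly when $c-C_q^1$ is a cycle. The same is true of the Rogers sums when $p=2$.

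Projection onto the coordinates in a $q$-set $A$ sends a $q$-cycle to a $q$-cycle of $[0,1]^A$, hence to zero. Therefore $\sum_Sc_{S,A}=1$ for every $A$. This gives the lower bound.

The zonotope $Z(n,q)$ is the image of the cube under $e_i\mapsto(1,i,\dots,i^{q-1})$. A cubillage is a set of $q$-faces whose union maps bijectively onto it. We use three standard facts [DKK]: a cubillage has $\binom nq$ faces, $C_q^1$ is a cubillage, and cubillages correspond to the elements of the higher Bruhat order $B(n,q)$. For fixed $q$ the number of these is $2^{\Theta(n^q)}$ [Ba].

Vandermonde determinants are positive, so all $q$-faces map with positive orientation. The interior facets of a cubillage therefore cancel in its boundary. The boundary of $Z(n,q)$ lifts uniquely to the cube, since any $q$ of the generating vectors are independent. Thus every cubillage has the same boundary as $C_q^1$. ∎

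## References

[Ba] M. Balko, *Ramsey numbers and monotone colorings*, arXiv:1905.06000.

[BBI] M. Bucher, M. Burger, A. Iozzi, *The bounded Borel class and complex representations of 3-manifold groups*, arXiv:1412.3428.

[BFZ] A. Berenstein, S. Fomin, A. Zelevinsky, *Parametrizations of canonical bases and totally positive matrices*, Adv. Math. 122 (1996).

[BPS] R. Boll, M. Petrera, Yu. Suris, *On the variational interpretation of the discrete KP equation*, arXiv:1506.00729.

[Br] F. Brown, *Invariant differential forms on complexes of graphs and Feynman integrals*, arXiv:2101.04419.

[BV] A. Bytsko, A. Volkov, *Totally positive matrices and dilogarithm identities*, arXiv:1708.08445.

[DKK] V. Danilov, A. Karzanov, G. Koshevoy, *Cubillages of cyclic zonotopes*, arXiv:1902.07156.

[FW] E. Falbel, Q. Wang, *Duality and invariants of representations of fundamental groups of 3-manifolds into PGL(3,C)*, J. London Math. Soc. 95 (2017).

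[G1] A. Goncharov, *Explicit construction of characteristic classes*, Adv. Soviet Math. 16 (1993).

[G2] A. Goncharov, *Polylogarithms, regulators and Arakelov motivic complexes*, arXiv:math/0207036.

[GS] A. Goncharov, L. Shen, *Donaldson–Thomas transformations of moduli spaces of G-local systems*, arXiv:1602.06479.

[GZ] A. Goncharov, J. Zhao, *Grassmannian trilogarithms*, Compositio Math. 127 (2001).

[LNQ] S. Lobb, F. Nijhoff, G. Quispel, *Lagrangian multiform structure for the lattice KP system*, arXiv:0906.5282.

[LW] G. Laplante-Anfossi, N. Williams, *Steenrod operations via higher Bruhat orders*, arXiv:2309.16481.

[N] T. Nakanishi, *Periodicities in cluster algebras and dilogarithm identities*, arXiv:1006.0632; *Cluster algebras and dilogarithm identities*, arXiv:2407.06668.

[PW] P. Patzt, T. Willwacher, *The graph complex and the homology of the general linear groups revisited*, arXiv:2610.12263.

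[R] J. D. Rojas, *On explicit formulas for Grassmannian polylogarithms and Gelfand–MacPherson forms*, arXiv:2610.35754.

[UD] N. Ussyukina, A. Davydychev, *An approach to the evaluation of three- and four-point ladder diagrams*, Phys. Lett. B 298 (1993).
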